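\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\Ric}{Ric}

\title{\bf Self-duality, uniqueness and non-uniqueness of static solutions of gravity with a conformally coupled scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravity with a conformally coupled scalar field has a duality which inverts the scalar. Ray showed that a non-trivial static spherically symmetric solution is either self-dual or nakedly singular. We remove the assumption of spherical symmetry. In any dimension $D\geq4$, every complete static solution with a non-constant scalar is self-dual on its universal cover. When non-degenerate horizons are present we assume for this that the effective Newton constant diverges somewhere. If there are no such horizons and at least one end is asymptotically flat, the whole static region is that of a Barcel\'o--Visser wormhole or, for $D=4$, of the BBMB black hole. With non-degenerate horizons uniqueness fails. We give explicit four-dimensional self-dual solutions, asymptotically flat and free of conical singularities, with up to two spherical and any number of toroidal horizons on which the scalar is finite.
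\end{abstract}

\section{Introduction}

Einstein gravity with a conformally coupled scalar $\phi$ has two well-known kinds of static solution. One is the black hole of Bocharova, Bronnikov, Melnikov and Bekenstein (BBMB) \cite{BBM,Bek}, whose scalar diverges on a degenerate horizon. The other is the wormhole studied by Barcel\'o and Visser \cite{BV}. Under spherical symmetry the general static solution is known in every dimension, and the BBMB solution is its only hairy black hole \cite{spherical}. Ray \cite{Ray} organized this three-parameter family by means of Bekenstein's duality $\phi\to1/\phi$. He found that the black hole and the wormholes lie in a two-parameter self-dual subfamily, and that every solution outside that subfamily has a naked singularity.

Less is known without spherical symmetry. The obstacle is the \emph{critical surface} $\phi^2=1$, where the effective Newton constant diverges and the field equations degenerate. The strongest results we know of are due to Tomikawa, Shiromizu and Izumi \cite{TSI1,TSI2,ITS} (see also \cite{STIS}). They prove that the region between infinity and the critical surface is spherically symmetric. They assume that $\phi\to0$ at infinity, that this region has no horizon, and that $\phi$ has the same sign on all of its inner boundary. The wormholes are therefore not covered. Three questions are explicitly left open in \cite{TSI2}: the geometry behind the critical surface, the coexistence of that surface with a horizon, and the coexistence of the two signs.

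In this article we show that the link between regularity and self-duality needs no spatial symmetry, and we use it to address these questions. We first write the field equations in a form which is regular at the critical surface, and prove that the duality acts there as a geodesic reflection. This gives the general self-duality theorem (A). We then deduce a global uniqueness theorem (B) for the wormholes and the BBMB black hole. It makes no assumption on the asymptotic value of $\phi$, on the topology, or on the number and nature of the other ends. Finally we construct explicit solutions (C) and (D), which show that uniqueness fails in both of the cases set aside in \cite{TSI2}.

\section{Conformally coupled scalar and the critical surface}

We normalize $\phi$ as in \cite{Ray} and take $D\geq4$. The field equations are
\begin{align}\label{feq}
\Ric[g]=\phi^2\Ric\big[|\phi|^{\frac4{D-2}}g\big],\qquad R=0,\qquad \Box\phi=0 .
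\end{align}
They are invariant under $\phi\to-\phi$ and under the duality $(g,\phi)\to(|\phi|^{4/(D-2)}g,1/\phi)$. The expression $f^2\Ric[|f|^{4/(D-2)}g]$ is quadratic in $f$, and so makes sense at the zeros of $f$. Its polarization is
\begin{align*}
B_g(f_1,f_2)_{\mu\nu}={}&f_1f_2R_{\mu\nu}-f_1\nabla_\mu\nabla_\nu f_2-f_2\nabla_\mu\nabla_\nu f_1\\
&+\frac{2D}{D-2}\nabla_{(\mu}f_1\nabla_{\nu)}f_2-\frac{\Box(f_1f_2)}{D-2}\,g_{\mu\nu}.
\end{align*}
The first equation in (\ref{feq}) thus factorizes as $B_g(1+\phi,1-\phi)=0$. Where $\phi\neq-1$ we put
\begin{align}\label{frame}
\hat g=\Big|\frac{1+\phi}2\Big|^{\frac4{D-2}}g,\quad N=\frac{1-\phi}{1+\phi},
\qquad\text{so that}\qquad
g=|1+N|^{\frac4{D-2}}\hat g,\quad \phi=\frac{1-N}{1+N}.
\end{align}
With $\Omega=(1+\phi)/2$, the definition of $B$ gives $B_g(\Omega f_1,\Omega f_2)=\Omega^2B_{\hat g}(f_1,f_2)$. Hence $B_{\hat g}(1,N)=0$. The two scalar equations say that the conformal wave operator of $g$ annihilates $1$ and $\phi$. Equivalently, that of $\hat g$ annihilates $1$ and $N$. The system (\ref{feq}) is therefore equivalent to
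\begin{align}\label{Neq}
N\hat R_{\mu\nu}=\hat\nabla_\mu\hat\nabla_\nu N,\qquad \hat R=0,\qquad\hat\Box N=0 .
\end{align}
The duality fixes $\hat g$ and sends $N\to-N$, and the surface $\phi=1$ is the zero set of $N$.

Where $N\neq0$, equations (\ref{Neq}) state that the $(D+1)$-dimensional metric $\hat g+N^2d\psi^2$ is Ricci-flat. There, this is just Bekenstein's map \cite{Bek} composed with a Kaluza--Klein lift. What matters for us is that (\ref{Neq}) also holds at $N=0$, where the Einstein frame is singular. In spherical symmetry, passing through such a surface is Bronnikov's conformal continuation \cite{Bron}.

Along any geodesic of $\hat g$, (\ref{Neq}) is a linear homogeneous second order equation for $N$. If $N$ and $dN$ vanish at a point, then $N$ vanishes near it. So the interior of $\{\phi=1\}$ is both open and closed. From now on the spacetime is connected and \emph{$\phi$ is not constant}. Then $dN\neq0$ on $\{N=0\}$, while $\hat\nabla\hat\nabla N=0$ there. This set is consequently a totally geodesic hypersurface of $\hat g$, on which $|dN|^2$ is locally constant. The surface $\phi=-1$ is treated by changing the sign of $\phi$.

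\section{Self-duality of regular static solutions}\label{sec:sd}

Let $n=D-1$. A static solution consists of smooth fields $(h,V,\phi)$ on a connected $n$-manifold $\Sigma$, with
\begin{align*}
g=-V^2dt^2+h,\qquad \hat g=-W^2dt^2+k .
\end{align*}
We call it \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(i)] $(\Sigma,h)$ is complete as a metric space, and $V>0$ in its interior.
\item[(ii)] The boundary $\partial\Sigma$, which may be empty, consists of non-degenerate horizons. This means that $V=0$ there, and that near each boundary point $V^2d\tau^2+h$ and $\phi$ extend smoothly over the axis $V=0$ for a suitable period of $\tau$.
\end{itemize}
By (ii), $h$ and $\phi$ extend smoothly and evenly to the double $\Sigma^d$ of $\Sigma$ across its boundary, and $V$ extends oddly. We set $\Sigma^d=\Sigma$ if there is no boundary. Nothing is assumed about the ends of $\Sigma$. In particular, a degenerate horizon lies at infinite distance and is allowed as an end, and $\phi$ may diverge there. The BBMB exterior is thus regular, with $\partial\Sigma=\emptyset$.

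We call a solution \emph{self-dual} if $\phi$ has no zeros and the universal cover $\tilde\Sigma$ has an involution $\sigma$ with
\begin{align}\label{selfdual}
\phi\circ\sigma=1/\phi,\qquad \sigma^*h=|\phi|^{\frac4{D-2}}h,\qquad V\circ\sigma=|\phi|^{\frac2{D-2}}V .
\end{align}
In \cite{Ray}, $\sigma$ is the reflection of the radial coordinate. We establish (\ref{selfdual}) in three steps.

\begin{enumerate}
\item \textbf{The local reflection.} We use the following result of Chru\'sciel \cite[Sec.~4]{Chr}. Let a smooth Riemannian metric and a function $N\not\equiv0$ satisfy $N\Ric=\nabla\nabla N$ and $\Delta N=0$. Then both are real analytic in suitable charts, also across $\{N=0\}$. Moreover, in Gaussian coordinates about $\{N=0\}$ the metric is even and $N$ is odd in the signed distance $s$.

Since the parity is essential here, we recall how it arises in that proof. The metric is $ds^2+q_s$ with $q_s=q_0+O(s^2)$, and $N=cs+O(s^3)$ with $c\neq0$ constant. On one side of the surface add $N^2d\psi^2$, and use the Cartesian coordinates $x^1+ix^2=|s|e^{ic\psi}$. This gives a Ricci-flat metric of class $C^2$, which is analytic by \cite{DK}. The fixed set of $\psi\to-\psi$ is the double of the chosen side. Hence on each side $q_s$ and $N$ are sums of convergent power series in $s$, even and odd respectively. By smoothness the series on the two sides coincide.

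We apply this to $W^2d\tau^2+k$ and $N$, which satisfy (\ref{Neq}). Near a point where $\phi=-1$ we first change the sign of $\phi$. Locally $\Sigma^d$ is the fixed set of the isometry $\tau\to-\tau$, and $W$ is the normal component of the Killing field $\partial_\tau$. Isometries and Killing fields of analytic metrics are analytic. Hence $h$, $V$ and $\phi$ are analytic on all of $\Sigma^d$.

Now suppose that $\phi(p)=1$. We may take $p$ in the interior of $\Sigma$: since $N$ is even across $\partial\Sigma$ and $dN\neq0$, its zero set is transverse to $\partial\Sigma$. Near $p$ the map $\sigma:s\to-s$ preserves $k$ and $W$ and reverses $N$. By (\ref{frame}), it satisfies (\ref{selfdual}) near $p$.

\item \textbf{The global reflection.} We cannot continue $\sigma$ as an isometry of $k$, because $k$ degenerates at $\phi=-1$. Consider instead
\begin{align*}
G=(1+\phi^2)^{\frac2{D-2}}h,\qquad V_G=(1+\phi^2)^{\frac1{D-2}}V .
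\end{align*}
Both are invariant under the duality, so $\sigma$ preserves them near $p$. The metric $G$ is analytic everywhere, and it is complete because $G\geq h$. An isometry between connected open subsets of a complete, simply connected analytic Riemannian manifold extends to a global isometry \cite[Ch.~VI, Cor.~6.4]{KN}. So $\sigma$ extends to the universal cover of $\Sigma^d$. By analyticity the identities
\begin{align*}
\sigma^2=\mathrm{id},\qquad \phi\cdot(\phi\circ\sigma)=1,\qquad V_G\circ\sigma=V_G
\end{align*}
hold everywhere. The second shows that $\phi$ has no zeros, so $\phi>0$. Together with $\sigma^*G=G$ they give (\ref{selfdual}).

Finally, $\sigma$ preserves the component of $\{V>0\}$ containing the chosen lift of $p$. The closure of this component is $\tilde\Sigma$, because $\Sigma$ is a retract of $\Sigma^d$ and so $\pi_1(\Sigma)\to\pi_1(\Sigma^d)$ is injective.

\item \textbf{Existence of a critical surface.} Let $\partial\Sigma=\emptyset$ and suppose that $\phi^2\neq1$ everywhere. If $\phi^2>1$, the dual solution has a larger spatial metric and is again regular. We may therefore assume $\phi=\tanh\omega$. Define
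\begin{align*}
e^U=(1-\phi^2)^{\frac1{n-1}}V,\qquad h=e^{2\lambda}\gamma,\qquad
\lambda=-\frac U{n-2}+\frac2{n-1}\ln\cosh\omega .
\end{align*}
The field equations take the usual static Einstein frame form
\begin{align}\label{sigma}
\Ric[\gamma]=\frac{n-1}{n-2}\,dU^2+\frac{4n}{n-1}\,d\omega^2,\qquad \Delta_\gamma U=\Delta_\gamma\omega=0 .
\end{align}
Liouville theorems for such systems are known \cite{Liouville}, but our hypothesis concerns $h$. We show that $\gamma$ is complete too, adapting a second variation argument of Fischer-Colbrie \cite{FC}. Along any curve $c$, the Cauchy--Schwarz inequality gives
\begin{align}\label{CS}
\lambda'^2\leq\Big(\frac{|U'|}{n-2}+\frac{2|\omega'|}{n-1}\Big)^2\leq\frac2{n(n-2)}\Ric[\gamma](c',c').
\end{align}
Suppose $\gamma$ is incomplete. Take shortest geodesics from a fixed point to the boundaries of a compact exhaustion. A subsequence converges to a minimizing geodesic $c$ of finite length $\ell$ which leaves every compact set. Parametrize $c$ by the remaining length $x\in(0,\ell]$. For any Lipschitz function $\xi$ vanishing at $x=\ell$ and near $x=0$, the second variation of length gives $\int\Ric[\gamma](c',c')\,\xi^2\leq(n-1)\int\xi'^2$. With (\ref{CS}) and $n\geq3$ we get
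\begin{align*}
\int\lambda'^2\xi^2\,dx\leq\frac43\int\xi'^2\,dx .
\end{align*}
Take $\xi=\sqrt x$ on $[\epsilon,\ell/2]$, falling linearly to zero at $\epsilon/2$ and at $\ell$. Writing $T=\ln(\ell/2\epsilon)$, we find $\int_\epsilon^{\ell/2}x\lambda'^2dx\leq T/3+4$. Therefore
\begin{align*}
|\lambda(\epsilon)-\lambda(\ell/2)|\leq\sqrt{T(T/3+4)}\leq(T+6)/\sqrt3 .
\end{align*}
So $e^\lambda\leq Cx^{-1/\sqrt3}$, and $c$ has finite $h$-length. This contradicts (i).

Thus $\gamma$ is complete, with $\Ric[\gamma]\geq0$. Bochner's formula and (\ref{sigma}) give
\begin{align*}
\Delta_\gamma R[\gamma]\geq2\,|\Ric[\gamma]|^2\geq\frac2n\,R[\gamma]^2 .
\end{align*}
On a complete manifold with Ricci curvature bounded below, a function $f\geq0$ with $\Delta f\geq\frac2nf^2$ vanishes \cite{CY}. Hence $R[\gamma]=0$. By (\ref{sigma}) the scalar is constant, which we have excluded.
\end{enumerate}

We have proved the following.

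\medskip\noindent\textbf{(A)} \textit{Consider a regular static solution with non-constant $\phi$ in any dimension $D\geq4$. If $\partial\Sigma=\emptyset$, then $\phi^2=1$ somewhere. Whenever $\phi^2=1$ somewhere, with or without horizons, the solution is self-dual, and $\sigma$ can be chosen to be the reflection at any given interior point of the critical surface. In particular $\phi$ has a fixed sign.}

\section{Asymptotically flat solutions}\label{sec:af}

An end $\mathcal E\cong\{r\geq r_0\}\subset\mathbb R^n$ is \emph{asymptotically flat} if $h_{ij}-\delta_{ij}$, $V-V_\infty$ and $\phi-\phi_\infty$ are $O(r^{-\nu})$ for some $\nu>(n-2)/2$, with the corresponding decay of two derivatives. Here $V_\infty>0$, and $\phi_\infty$ is any real number. Where $W\neq0$, the static form of (\ref{Neq}) is
\begin{align}\label{static}
N\Big(\Ric[k]-\frac{\nabla\nabla W}W\Big)=\nabla\nabla N,\qquad \nabla\cdot(N\nabla W)=0,\qquad\nabla\cdot(W\nabla N)=0,
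\end{align}
where $\nabla$ is now the connection of $k$.

\begin{enumerate}
\item \textbf{The asymptotic value is not critical.} Suppose $\phi_\infty=1$. Then
\begin{align*}
\mathcal M(r_1)=\sup_{r\geq r_1}\big(r^\nu|N|+r^{1+\nu}|\partial N|\big)
\end{align*}
is finite. The first equation in (\ref{static}) gives $|\partial^2N|\leq C\mathcal M(r_1)r^{-2-2\nu}$ for $r\geq r_1$. Integrating twice from infinity, we get $\mathcal M(r_1)\leq C'r_1^{-\nu}\mathcal M(r_1)$. So $N$ vanishes for large $r$, which is impossible. The same applies to $\phi_\infty=-1$. Hence $W$ and $N$ have non-zero limits, and $k$ is asymptotically flat after a constant rescaling of the coordinates.

\item \textbf{Each side has only one end.} Let $\mathcal U$ be a component of $\{WN\neq0\}$ which contains an end $\mathcal E$ with these properties. Assume that $\bar{\mathcal U}$ is a $k$-complete manifold whose boundary is totally geodesic or empty. We claim that the closure of $\bar{\mathcal U}\setminus\mathcal E$ is compact. The argument uses weighted Laplacian comparison, as in the splitting theorems \cite{CG}.

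Let $d$ be the distance within $\bar{\mathcal U}$ from a point $p\in\mathcal U$. The boundary is totally geodesic, so shortest curves in $\bar{\mathcal U}$ are geodesics. A geodesic tangent to the boundary stays in it. Hence shortest curves between points of $\mathcal U$ stay in $\mathcal U$. Put $Lf=(WN)^{-1}\nabla\cdot(WN\nabla f)$. Along a shortest geodesic from $p$ we have $Ld=\Delta d+W'/W+N'/N$. The Riccati equation and (\ref{static}) give
\begin{align*}
(Ld)'=-|\nabla\nabla d|^2-\Big(\frac{W'}W\Big)^2-\Big(\frac{N'}N\Big)^2\leq-\frac{(Ld)^2}{n+1},
\end{align*}
since $\nabla\nabla d$ has rank at most $n-1$. Therefore
\begin{align}\label{comp}
Ld\leq\frac{n+1}d .
\end{align}
At cut points this holds in the barrier sense of Calabi \cite{Cal}.

On the other hand, $Lr^{-1/2}=-\frac12\big(n-\frac52+o(1)\big)r^{-5/2}$. Enlarge $r_0$ so that on $\mathcal E$ this is negative and $k\geq\delta/4$. Fix a point $x_0$ on the sphere $r=r_0$, and let $p\in\mathcal U\setminus\mathcal E$. There is a constant $C$, independent of $p$, such that
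\begin{align*}
|d-d(x_0)|\leq C\quad(r_0\leq r\leq2r_0),\qquad d-d(x_0)\geq\tfrac12(r-r_0)-C\quad(r\geq r_0).
\end{align*}
The second bound holds because every path from $p$ into $\mathcal E$ crosses $r=r_0$. Let $f=d+Kr^{-1/2}$. Choose first $K$ and then $r_1$ large, independently of $p$, so that the values of $f$ on $r=2r_0$ are smaller than all its values on $r=r_0$ and $r=r_1$. Then $f$ has an interior minimum on the annulus $r_0\leq r\leq r_1$. At that point (\ref{comp}) gives
\begin{align*}
\frac{n+1}d\geq K\min_{r_0\leq r\leq r_1}\big(-Lr^{-1/2}\big)>0 .
\end{align*}
So every such $p$ lies within a fixed distance of the annulus, and the claim follows from completeness.

\item \textbf{Reduction to vacuum.} Consider a regular solution with $\partial\Sigma=\emptyset$ and an asymptotically flat end. By (A) we may assume $\phi>0$. Then $|N|<1$, the metric $k$ is complete, and $N$ has zeros. The end is simply connected and so lifts to $\tilde\Sigma$. Applying $\sigma$ to the lift if necessary, we obtain an end $\mathcal E$ of $\tilde\Sigma$ on which $N\to a$ with $0<a\leq1$.

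Let $\mathcal U$ be the component of $\{N>0\}$ which contains the far region of $\mathcal E$. By step 2, $\bar{\mathcal U}$ is the union of that region and a compact set. Its boundary $S$ is non-empty, and $N=0$ on it. We can now use the integration of \cite{TSI1,ITS}. Multiplying the second equation in (\ref{static}) by $W-W_\infty$ gives
\begin{align*}
\int_{\mathcal U}N|\nabla W|^2=0,
\end{align*}
because the boundary term vanishes on $S$ and is $O(r^{n-2-2\nu})$ at infinity. So $W$ is constant on $\mathcal U$, and (\ref{static}) becomes $N\Ric[k]=\nabla\nabla N$, $\Delta N=0$. These are the static vacuum equations, with lapse $N$ and horizon $S$.

The vacuum uniqueness theorem \cite{vacuum} concerns solutions made of a compact set and one asymptotically flat end, with a lapse that is positive inside and vanishes on a non-empty, possibly disconnected boundary. It states that these are the Schwarzschild--Tangherlini exteriors.\footnote{Its proof uses the positive mass theorem in dimension $n$. This is classical for $n\leq7$ and for spin manifolds \cite{PMT}. In the remaining cases we rely on \cite{BW}. Statements (A), (C) and (D) do not use it.} In particular $S$ is a single sphere.

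Let $\sigma$ now be the reflection at a point of $S$. By analyticity it fixes all of $S$. The set $\mathcal U\cup S\cup\sigma\mathcal U$ is then open and closed, so it equals $\tilde\Sigma$. Thus $\tilde\Sigma$ has exactly two ends, on which $N\to a$ and $N\to-a$. A non-trivial covering would contain two lifts of the original end with the same limit of $N$. Hence $\tilde\Sigma=\Sigma$.
\end{enumerate}

After rescaling $t$, the solution on $\Sigma=\{0<r<\infty\}$ is
\begin{align}\label{sph}
g=(1+N)^{\frac4{D-2}}\Big[-dt^2+\Big(1+\frac\mu{r^{D-3}}\Big)^{\frac4{D-3}}\big(dr^2+r^2d\Omega_{D-2}^2\big)\Big],\qquad
N=a\,\frac{r^{D-3}-\mu}{r^{D-3}+\mu},
\end{align}
with $\mu>0$ and $\phi=\pm(1-N)/(1+N)$. This is the self-dual family of \cite{Ray}, whose parameter is $b=(a-1)/(a+1)$. For $a<1$ it is the wormhole, which is regular. For $a=1$ the radial line element behaves as $r^{-2/(D-2)}dr$ when $r\to0$, so $h$ is complete only for $D=4$. We conclude:

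\medskip\noindent\textbf{(B)} \textit{Let a regular static solution in $D\geq4$ have non-constant $\phi$, no non-degenerate horizon, and at least one asymptotically flat end. Then it is globally the wormhole (\ref{sph}) with $0<a<1$, or else $D=4$ and it is the whole exterior of the BBMB black hole.}
\medskip

For example, there is no analogue of the Majumdar--Papapetrou solutions made of several BBMB black holes. For $D>4$ there is no regular static hairy black hole, of any shape, which is asymptotically flat and has only degenerate horizons.

Two further consequences hold when $\Sigma$ is the union of a compact set and finitely many (at least one) asymptotically flat ends.

First, allow $\partial\Sigma\neq\emptyset$ and suppose that $\phi^2\neq1$ everywhere. By step 1, $k$ is uniformly equivalent to $h$. The horizons are totally geodesic, so step 2 shows that there is only one end. The equation $\Box\phi=0$ reads $\mathrm{div}_h(V\,\mathrm{grad}_h\phi)=0$. Multiplying it by $\phi-\phi_\infty$ and integrating shows that $\phi$ is constant. Hence \textit{in this class every regular static solution with non-constant $\phi$ is self-dual, with or without horizons.}

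Second, let $\partial\Sigma=\emptyset$ and consider a stationary solution $g=-V^2(dt+A)^2+h$. We assume that $V>0$, that $\phi$ is independent of $t$, and that $A=O(r^{-\nu})$ and $F=dA=O(r^{-1-\nu})$. The mixed Einstein equations read $\mathrm{div}_h[(1-\phi^2)V^3F]=0$. Following Lichnerowicz \cite{Lich}, we contract with $A$ and integrate, but separately over $\{\phi^2<1\}$ and $\{\phi^2>1\}$. The boundary terms vanish on the critical surface and at infinity. So $\int|1-\phi^2|V^3|F|^2=0$ and $F=0$. Then (B) applies to $(h,V,\phi)$, and $A$ is exact because $\Sigma$ is simply connected. Hence \textit{in this class the static wormholes (\ref{sph}) are the only strictly stationary solutions with non-constant $\phi$.}

\section{Self-dual solutions without spherical symmetry}

We now show that non-degenerate horizons really have to be excluded in (B). Let $D=4$. In the metric $\hat g+N^2d\psi^2$ a critical surface is a Kaluza--Klein bubble, and bubbles are known to hold black holes in equilibrium \cite{ER,EH,EHO}. Statement (A) tells us how to complete such a configuration in our theory: we must join two copies along the bubbles, with opposite signs of $N$. The five-dimensional metrics used for (C) are those of \cite{ER,EH,EHO}. The Weyl form of the conformally coupled system, including the two Weyl patches of the BBMB solution, appears in \cite{BCC}. Our contribution is the resulting four-dimensional spacetimes and the proof of their regularity.

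Take
\begin{align}\label{weyl}
\hat g=-e^{2u}dt^2+e^{-2(u+v)}\big[e^{2\chi}(d\rho^2+dz^2)+\rho^2d\varphi^2\big],\qquad N=\pm ae^v,
\end{align}
where $u,v,\chi$ depend on $(\rho,z)$. Write $X=(u,v)$, and give $\mathbb R^2$ the inner product with $|X|^2=u^2+uv+v^2$. By (\ref{static}), the metric in square brackets has Ricci tensor $2\langle dX,dX\rangle$, and $X$ is harmonic. As in vacuum, these equations reduce to
\begin{align}\label{weyleq}
X_{\rho\rho}+\rho^{-1}X_\rho+X_{zz}=0,\qquad \chi_\rho=\rho\big(|X_\rho|^2-|X_z|^2\big),\qquad\chi_z=2\rho\langle X_\rho,X_z\rangle .
\end{align}

Choose points $z_0<\dots<z_m$, and set $z_{-1}=-\infty$ and $z_{m+1}=\infty$. Attach a vector $e_j\in\mathbb R^2$ to each interval $(z_{j-1},z_j)$ of the line $\rho=0$, with $e_0=e_{m+1}=0$. Define
\begin{align*}
R_i=\sqrt{\rho^2+(z-z_i)^2},\quad \mu_i=R_i+z_i-z,\quad P_{ij}=\rho^2+\mu_i\mu_j,\quad d_i=e_{i+1}-e_i .
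\end{align*}
Then (\ref{weyleq}) is solved by
\begin{align}\label{sol}
X=\frac12\sum_{j=1}^me_j\ln\frac{\mu_{j-1}}{\mu_j}=\frac12\sum_{i=0}^md_i\ln\mu_i,\qquad
e^{2\chi}=\prod_{i,j=0}^mP_{ij}^{-\langle d_i,d_j\rangle}.
\end{align}
Indeed, $\ln\mu_i$ is harmonic, with $\partial_\rho\ln\mu_i=2\rho/P_{ii}$ and $\partial_z\ln\mu_i=-2\mu_i/P_{ii}$. It follows that
\begin{align*}
\partial_\rho\ln P_{ij}=\frac{2\rho(\mu_i\mu_j-\rho^2)}{P_{ii}P_{jj}}+\frac{2\rho}{P_{ii}}+\frac{2\rho}{P_{jj}},\qquad
\partial_z\ln P_{ij}=\frac{2\rho^2(\mu_i+\mu_j)}{P_{ii}P_{jj}}-\frac{2\mu_i}{P_{ii}}-\frac{2\mu_j}{P_{jj}} .
\end{align*}
The terms with a single index drop out of $d\chi$ because $\sum_id_i=0$, and the remaining terms give (\ref{weyleq}).

We let $e_1,\dots,e_m$ alternate between
\begin{align*}
H=(1,0)\quad\text{(horizon)}\qquad\text{and}\qquad C=(0,1)\quad\text{(critical surface)},
\end{align*}
with at least one $C$, and we take $0<a\leq1$. The slice $\Sigma$ consists of two sheets, one with $N=ae^v$ and one with $N=-ae^v$, joined along the $C$ intervals. The physical fields are
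\begin{align}\label{phys}
g=(1\pm ae^v)^2\,\hat g,\qquad \phi=\frac{1\mp ae^v}{1\pm ae^v}.
\end{align}
Since $\mu_{j-1}<\mu_j$ for $\rho>0$, we have $v<0$ there. Exchanging the sheets realizes the duality. The case $m=1$ is (\ref{sph}). The simplest new case is $(e_1,e_2)=(H,C)$:
\begin{align*}
g=\Big(1\pm a\sqrt{\frac{\mu_1}{\mu_2}}\Big)^2\left\{-\frac{\mu_0}{\mu_1}dt^2+\frac{\mu_2}{\mu_0}\Big[\frac{P_{01}P_{02}P_{12}}{P_{00}P_{11}P_{22}}(d\rho^2+dz^2)+\rho^2d\varphi^2\Big]\right\}.
\end{align*}

\section{Singularities, horizons and ends}

We will use the equivalent expression
\begin{align}\label{rod}
\frac{\mu_{j-1}}{\mu_j}=\frac{R_{j-1}+R_j-(z_j-z_{j-1})}{R_{j-1}+R_j+(z_j-z_{j-1})}.
\end{align}
It shows that $e^v<1$ also on $\rho=0$. So $|N|<1$ on all of $\Sigma$, and $(g,\phi)$ is analytic wherever $(\hat g,N)$ is. This is clearly the case for $\rho>0$. It remains to examine $\rho=0$ and the two ends.

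\begin{enumerate}
\item \textbf{The line $\rho=0$.} The strips $z_{i-1}<z<z_{i+1}$, $i=0,\dots,m$, cover this line. On the $i$-th strip put
\begin{align*}
\rho=xy,\qquad z-z_i=\tfrac12(y^2-x^2),\qquad d\rho^2+dz^2=(x^2+y^2)(dx^2+dy^2),
\end{align*}
with $x,y\geq0$. The edge $x=0$ carries the vector $e_{i+1}$, and the edge $y=0$ carries $e_i$. Write $f_1\simeq f_2$ if $f_1/f_2$ is a positive analytic function of $(x^2,y^2)$ on the strip, edges and corner included. Then $\mu_i=x^2$, while $\mu_j\simeq1$ for $j>i$ and $\mu_j=\rho^2/(R_j+z-z_j)\simeq x^2y^2$ for $j<i$. For $j\leq l$ this gives
\begin{align*}
P_{jl}\simeq\begin{cases}x^2y^2,&j<i,\\ x^2(x^2+y^2),&j=l=i,\\ x^2,&j=i<l,\\ 1,&j>i.\end{cases}
\end{align*}
We have $\sum_{j>i}d_j=-e_{i+1}$ and $\sum_{j\geq i}d_j=-e_i$. It follows from (\ref{sol}) that $X-e_{i+1}\ln x-e_i\ln y$ is analytic in $(x^2,y^2)$, and that
\begin{align*}
e^{2\chi}\simeq x^{2|e_{i+1}|^2}\,y^{2|e_i|^2}\,(x^2+y^2)^{-|d_i|^2}.
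\end{align*}
Any two of the vectors $0,H,C$ are at distance one, so $|d_i|=1$. For each of them the squared norm equals the sum of the components. The singular factors in (\ref{weyl}) therefore cancel, and
\begin{align}\label{corner}
\hat g=-W^2dt^2+\Lambda\,(dx^2+dy^2)+Z^2d\varphi^2,\qquad\Lambda\simeq1,
\end{align}
where $W=e^u$ and $Z=\rho e^{-u-v}$. Of the three functions $W$, $|N|$ and $Z$, one is $\simeq x$, another is $\simeq y$, and the third is $\simeq1$. The function that vanishes on an edge is $W$, $N$ or $Z$ according as the edge carries $H$, $C$ or $0$. We treat the edge $x=0$; the other is the same.

On a $C$ edge, the second sheet is the region $x<0$. Then $\hat g$ is analytic and even in $x$, and $N$ is analytic and odd. Equations (\ref{Neq}) hold at $x=0$ by continuity.

On an $H$ edge, $\rho X_\rho\to H$, and (\ref{weyleq}) gives $\chi_z\to2u_z+v_z$. So the surface gravity
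\begin{align*}
\lim_{x\to0}\frac W{x\sqrt\Lambda}=\lim_{\rho\to0}\frac{e^{2u+v-\chi}}\rho
\end{align*}
is a positive constant along the edge. Since $W/x$ and $\Lambda$ are analytic in $x^2$, the metric (\ref{corner}) extends analytically in Kruskal coordinates, and condition (ii) holds.

On an axis interval $(z_i,z_{i+1})$, where $e_{i+1}=0$, regularity requires $\chi=0$. As $\rho\to0$ there, we have $P_{jl}\to\mu_j\mu_l$ for $j,l>i$, and $P_{jl}/\rho^2\to1$ for $j,l\leq i$. For $j\leq i<l$ we have $P_{jl}/\rho^2\to(z_l-z_j)/(z-z_j)$. Both partial sums of the $d_j$ vanish, so
\begin{align}\label{axis}
e^\chi\big|_{\rho=0}=\prod_{j\leq i<l}(z_l-z_j)^{-\langle d_j,d_l\rangle}.
\end{align}
The only axis intervals in our configuration are $z<z_0$ and $z>z_m$. For them the product is empty, so there is no conical singularity.

All coefficients are analytic in $(x^2,y^2)$, so the extensions across the two edges can be made simultaneously, and the corner is regular as well. Note that the points $z_i$ are unconstrained. In five dimensions all bubbles must fit a single period of $\psi$ \cite{EHO}, but no such condition arises here.

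\item \textbf{Topology of the horizons.} On one sheet, an $H$ interval between the axis and a $C$ interval sweeps out a disc. An $H$ interval between two $C$ intervals sweeps out an annulus. When the sheets are joined these become a sphere and a torus. A sequence of length $m=m_S+2m_T+1$ can thus give $m_S\in\{0,1,2\}$ spheres and any number $m_T$ of tori. Each horizon crosses the critical surface. The scalar is finite and non-constant on it, so these solutions are not spherically symmetric.

\item \textbf{The two ends.} Put $\rho=r\sin\theta$, $z=r\cos\theta$ and $\zeta=1/r$. Let $2M$ and $2Q$ be the total lengths of the $H$ and $C$ intervals. Each $\zeta R_i$ is analytic in $(\zeta,\cos\theta)$ near $\zeta=0$. In the product (\ref{sol}) we may replace $P_{ij}$ by $P_{ij}/\sqrt{P_{ii}P_{jj}}$, and
\begin{align*}
\frac{P_{ij}^2}{P_{ii}P_{jj}}=1-\frac{(z_i-z_j)^2-(R_i-R_j)^2}{4R_iR_j}.
\end{align*}
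Together with (\ref{rod}), this shows that $u$, $v$ and $\chi/(\zeta^2\sin^2\theta)$ are analytic in $(\zeta,\cos\theta)$, with
\begin{align*}
u=-M\zeta+O(\zeta^2),\qquad v=-Q\zeta+O(\zeta^2).
\end{align*}
For $a<1$ both ends of (\ref{phys}) are therefore asymptotically flat.

For $a=1$ the first sheet is asymptotically flat, with normalized radius $\bar r=2r$. Its mass is $Q+2M$, and $\phi=Q/\bar r+O(\bar r^{-2})$. On the second sheet
\begin{align*}
g=\Big(\frac{1-e^v}\zeta\Big)^2e^{2u}\Big[-\zeta^2dt^2+J^2\frac{d\zeta^2}{\zeta^2}+e^{-4u-2v}\big(e^{2\chi}d\theta^2+\sin^2\theta\,d\varphi^2\big)\Big],
\end{align*}
where $J=e^{\chi-2u-v}$. The prefactor is analytic and tends to $Q^2$. So this end of $\Sigma$ is asymptotically cylindrical, and $h$ is complete. We have $J=J_0+O(\zeta^2)$, where $J_0=1+(2M+Q)\zeta$ does not depend on $\theta$. Setting $dt=dw+J_0\,d\zeta/\zeta^2$ turns the first two terms in the bracket into
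\begin{align*}
-\zeta^2dw^2-2J_0\,dw\,d\zeta+\frac{J^2-J_0^2}{\zeta^2}\,d\zeta^2 .
\end{align*}
This is analytic and non-degenerate at $\zeta=0$. Hence $g$ extends analytically through a degenerate Killing horizon, whose sections are round spheres of radius $Q$. The scalar has a simple pole there, exactly as in the BBMB solution.
\end{enumerate}

We have obtained the following.

\medskip\noindent\textbf{(C)} \textit{Let $D=4$, $m_S\in\{0,1,2\}$ and $m_T\geq0$. For every choice of $m_S+2m_T+1$ positive lengths and of $a\in(0,1]$, equations (\ref{weyl}), (\ref{sol}) and (\ref{phys}) define a regular static self-dual solution. It has $m_S$ spherical and $m_T$ toroidal non-degenerate horizons, and $g$ and $\phi$ are analytic on and outside them. For $a<1$ it has two asymptotically flat ends and $\phi$ is bounded. For $a=1$ it has one asymptotically flat end, where $\phi\to0$, and one further horizon, which is degenerate and of BBMB type.}
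\medskip

Thus the BBMB solution is not the only static asymptotically flat hairy black hole spacetime of the theory, even with $\phi\to0$ at infinity. Its mass equals its scalar charge $Q$, whereas in (C) the mass can exceed $Q$ by any amount.

The last case set aside in \cite{TSI2} is that of critical surfaces of both signs. Consider a single sheet with $N=e^v$. The map $\phi\to-\phi$ acts on (\ref{weyl}) by $(u,v)\to(u+v,-v)$. It preserves $g$ and the inner product, and it sends $C$ to $C'=(1,-1)$. By item 1, a $C$ interval between two regular axis intervals is a regular sphere on which $\phi=1$. A $C'$ interval in the same position is therefore a regular sphere on which $\phi=-1$.

Take the six points $z_i$ to be $\pm\ell_1,\pm\ell_2,\pm\ell_3$ with $0<\ell_1<\ell_2<\ell_3$, and let
\begin{align*}
(e_1,\dots,e_5)=(C,0,C',0,C).
\end{align*}
Since $\langle C,C'\rangle=-\frac12$, formula (\ref{axis}) gives, on both inner axis intervals,
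\begin{align*}
e^{2\chi}=\frac{16\,\ell_2^2\ell_3^2}{(\ell_2+\ell_3)^4}\cdot\frac{(\ell_2+\ell_1)(\ell_3-\ell_1)}{(\ell_2-\ell_1)(\ell_3+\ell_1)} .
\end{align*}
The right-hand side is less than one at $\ell_1=0$ and increases to infinity as $\ell_1\to\ell_2$. So for any $\ell_2<\ell_3$, exactly one value of $\ell_1$ removes both conical singularities. Asymptotic flatness follows as in item 3. Hence:

\medskip\noindent\textbf{(D)} \textit{In $D=4$ there is a two-parameter family of static asymptotically flat regions, with $\phi\to0$ and without horizons, bounded by three spheres on which $\phi=1,-1,1$. The fields are analytic up to and across these spheres.}
\medskip

The equal sign hypothesis of \cite{TSI2} is therefore necessary for any theorem that looks only at the exterior of the critical surface. By (A), none of these regions is contained in a regular static solution, because $\phi$ changes sign. This explains why (B) needs no such hypothesis.

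\section{Conclusions}

The relation between regularity and self-duality found in \cite{Ray} is a general property of static solutions. Smoothness at the critical surface makes the duality a local reflection, and completeness makes the reflection global. In the absence of non-degenerate horizons, one asymptotically flat end then determines the entire static region to be a Barcel\'o--Visser wormhole or the BBMB exterior. Once horizons may cross the critical surface, the self-dual class contains families with arbitrarily many parameters and with toroidal horizons.

We have not classified the solutions with non-degenerate horizons. It remains open whether such a horizon can be disjoint from the critical surface in an asymptotically flat hairy solution, and whether such solutions must be axisymmetric in four dimensions. We have also not studied stability. Since the equivalence of (\ref{feq}) and (\ref{Neq}) assumes no symmetry, the six-dimensional configurations of \cite{EHO} and rotating black holes on bubbles are natural sources of further self-dual solutions.

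\end{document}
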